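\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{The exponential threshold in the chromatic\\ Erd\H{o}s--Gy\'arf\'as problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In their work on the grid Ramsey problem, Conlon, Fox, Lee and Sudakov introduced a chromatic version of the Erd\H{o}s--Gy\'arf\'as function. Let $F_{\chi}(r,p,q)$ be the least $n$ such that every $r$-coloring of $E(K_{n})$ has at most $q-1$ color classes whose union has chromatic number at least $p$. We prove the following.
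\begin{itemize}
    \item For every $d\geqslant 2$ we have $F_{\chi}(r,2^{d},d+1)\leqslant 2^{O_{d}((\log r)^{4})}$. This answers their question of whether this function is $2^{o(r)}$.
    \item In particular, $F_{\chi}(r,4,3)$ is quasipolynomial in $r$. It was known to lie between $2^{\Omega((\log r)^{2})}$ and $2^{O(\sqrt{r\log r})}$.
    \item For fixed $p\geqslant 3$ and $q\geqslant 2$, the function $F_{\chi}(r,p,q)$ is exponential in $r$ if $q\leqslant\lceil\log_{2}p\rceil$, and at most quasipolynomial otherwise.
\end{itemize}
\end{abstract}

\section{Introduction}

Shelah's primitive recursive bound for the Hales--Jewett theorem~\cite{Shelah} rests on a Ramsey-type statement known as the cube lemma. Conlon, Fox, Lee and Sudakov~\cite{Grid} proved that already its simplest case, the grid Ramsey problem, requires superpolynomial bounds. Their construction uses an edge-coloring of a complete graph in which any few color classes together form a graph of small chromatic number. This led them to the following problem.

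\begin{problem}\label{problem:main}
An edge-coloring of $K_{n}$ is a \emph{chromatic-$(p,q)$-coloring} if every union of at most $q-1$ color classes has chromatic number less than $p$. Estimate $F_{\chi}(r,p,q)$, the least $n$ for which $K_{n}$ has no chromatic-$(p,q)$-coloring with $r$ colors.
\end{problem}

Asking only that such a union contain no $K_{p}$ gives the function $F(r,p,q)$ of Erd\H{o}s and Gy\'arf\'as~\cite{EG}. Mubayi~\cite{Mubayi} showed that $F(r,4,3)$ is superpolynomial in $r$, and Conlon, Fox, Lee and Sudakov~\cite{CFLS} extended this to $F(r,p,p-1)$. Colorings with subpolynomially many colors have since been constructed for odd Ramsey numbers~\cite{Yip,Zhang} and for the local rainbow colorings of Alon and Ben-Eliezer~\cite{AB,JJ}. The present paper goes in the other direction and limits what such colorings can achieve.

The basic example for Problem~\ref{problem:main} colors each pair of vectors in $\{0,1\}^{r}$ by the first coordinate in which they differ. Every class is bipartite, so any $d$ classes have a $2^{d}$-colorable union. Lowering $2^{d}$ by one changes the problem. As far as we know, the following bounds are the best published ones.

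\begin{theorem}[\cite{Grid}]\label{thm:known}\
\begin{itemize}
    \item $F_{\chi}(r,2^{d}+1,d+1)>2^{r}$ for every $d\geqslant 1$.
    \item $2^{\Omega((\log r)^{2})}\leqslant F_{\chi}(r,4,3)\leqslant 2^{O(\sqrt{r\log r})}$.
\end{itemize}
\end{theorem}

In the same paper they asked whether the drop below exponential growth occurs for every $d$.

\begin{question}[\cite{Grid}]\label{question:main}
Is $F_{\chi}(r,2^{d},d+1)=2^{o(r)}$ for every $d\geqslant 2$?
\end{question}

Our main result gives a positive answer, with a quasipolynomial bound.

\begin{theorem}\label{thm:main}
Let $d,r\geqslant 2$ and $\log n\geqslant 2^{70d}(\log r)^{4}$. Then every $r$-coloring of $E(K_{n})$ has at most $d$ color classes whose union has chromatic number at least $2^{d}$.
\end{theorem}

The construction behind Theorem~\ref{thm:known} shows that quasipolynomial growth is the truth.

\begin{theorem}\label{thm:order}
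For every fixed $d\geqslant 2$, we have
\begin{equation*}
    2^{\Omega((\log r)^{2})}\leqslant F_{\chi}(r,2^{d},d+1)\leqslant 2^{O_{d}((\log r)^{4})}.
\end{equation*}
\end{theorem}

We also locate the end of the exponential range for every $p$.

\begin{theorem}\label{thm:threshold}
Let $p\geqslant 3$ and $q\geqslant 2$ be fixed.
\begin{itemize}
    \item If $q\leqslant\lceil\log p\rceil$, then $F_{\chi}(r,p,q)=2^{\Theta(r)}$.
    \item If $q>\lceil\log p\rceil$, then $F_{\chi}(r,p,q)\leqslant 2^{O_{p}((\log r)^{4})}$.
\end{itemize}
\end{theorem}

The proof of Theorem~\ref{thm:main} loosely resembles the two-stage argument of Cheng and Xu~\cite{CX} for local rainbow colorings of cliques. They first use convexity to find a pair of vertices that many other vertices fail to distinguish. The colorings belonging to that pair then have to be defeated as well. Their product has too many colors for the pigeonhole principle. However, each of them separately has a collision at $99\%$ of the available edges, so one edge works for both.

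Our proof also has two stages. We choose a pair of vertices that many random tuples of colors fail to distinguish. The color of this pair then selects certain proper vertex colorings, which must be shown to take many values. Forming the product of all the vertex colorings that might be selected would give only an exponential bound. Instead we deal with each of them separately, up to a small error. The difficulty here is that the two stages depend on each other, because the tuples are chosen before the color of the pair is known. We overcome it with the minimax theorem, and we measure the errors by entropy.

Several ingredients have earlier sources. The quantity we track is a version of the chromatic entropy of Alon and Orlitsky~\cite{AO}. The choice of the pair is a form of dependent random choice~\cite{FS}. Conditioning on some variables to decorrelate the others is correlation rounding~\cite{RT}, and minimax is combined with sampling in a similar way in the proof of the hard-core lemma~\cite{Imp}. The closest earlier bound of quasipolynomial type is the Sauer--Shelah lemma for partial concept classes of Alon, Hanneke, Holzman and Moran~\cite{AHHM}. It yields the analogue of Theorem~\ref{thm:main}, with exponent $2$ in place of $4$, for covers of $K_{n}$ by $r$ \emph{complete} bipartite graphs.

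\medskip

\noindent\textbf{Notation.} Logarithms are to base $2$, and all random variables take finitely many values. We write $H$ for entropy, $I$ for mutual information, and $H_{2}$ for the binary entropy function. To keep them apart from edge-colorings, vertex colorings are called \emph{labelings}. A labeling of a graph is \emph{proper} if adjacent vertices get different labels. We abbreviate $(A_{1},\ldots,A_{i-1})$ to $A_{<i}$, and use $A_{\leqslant i}$ likewise. For a random vertex $X$ we put $\kappa(X)=\max_{v}\PP(X=v)$.

\medskip

\noindent\textbf{Structure of the paper.} Section~\ref{sec:pre} sets up the entropy argument and proves three auxiliary lemmas. Section~\ref{sec:upper} proves Theorem~\ref{thm:main}. Section~\ref{sec:lower} gives the constructions and deduces Theorems~\ref{thm:order} and~\ref{thm:threshold}. Section~\ref{sec:conclusions} lists what remains open.

\section{Preliminaries}\label{sec:pre}

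We use the chain rule and the other basic properties of entropy freely; see~\cite{CT}. We also need three standard facts.
\begin{itemize}
    \item (Pinsker's inequality~\cite{CT}.) If the Kullback--Leibler divergence of two distributions is at most $\eps^{4}$, then their total variation distance is at most $\eps^{2}$.
    \item (See~\cite{Topsoe}.) We have $H_{2}(x)\leqslant 2\sqrt{x(1-x)}$ for $0\leqslant x\leqslant 1$.
    \item (Minimax theorem~\cite{Sion}.) Let $(f_{g})$ be finitely many continuous concave functions on a compact convex set $\mathcal{K}\subseteq\mathbb{R}^{N}$. Suppose that for every probability vector $\lambda$ some $\nu\in\mathcal{K}$ has $\sum_{g}\lambda_{g}f_{g}(\nu)\geqslant b$. Then some $\nu\in\mathcal{K}$ has $f_{g}(\nu)\geqslant b$ for every $g$.
\end{itemize}

Throughout this section and the next, fix $d,r\geqslant 2$ and an $r$-coloring of the edges of the complete graph on an $n$-set $V$. For a tuple $s\in[r]^{j}$, let $G_{s}$ be the graph on $V$ formed by the edges whose color occurs in $s$. Put $Q=2^{d}-1$. We assume that
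\begin{equation}\label{eq:assumption}
    \text{$G_{s}$ has a proper labeling $V\to[Q]$ whenever $s\in[r]^{j}$ and $0\leqslant j\leqslant d$,}
\end{equation}
and our task is to bound $n$. The parameters are
\begin{equation}\label{eq:parameters}
    \eps=16^{-d},\qquad u=\lceil\eps^{-4}d\log r\rceil,\qquad \ell=u^{2},\qquad t=\ell+u,\qquad m=(r^{d}Q)^{\ell}.
\end{equation}

Let $X$ be a random vertex, $S$ a random element of $[r]^{j}$ with $j\leqslant d$, and $W$ a further random variable. Define
\begin{equation*}
    h(X\mid S,W)=\min H\big(\varphi_{S,W}(X)\mid S,W\big),
\end{equation*}
where the minimum is over all families $(\varphi_{s,w})$ in which each $\varphi_{s,w}:V\to[Q]$ is a proper labeling of $G_{s}$. We omit $W$ when it is constant. This quantity has the following properties.
\begin{itemize}
    \item[(a)] $0\leqslant h(X\mid S,W)\leqslant\log Q$.
    \item[(b)] $h(X\mid S,W)$ is the average over $w$ of $h(X\mid S)$, computed conditionally on $W=w$. Indeed, the labelings for different values of $w$ can be chosen separately.
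    \item[(c)] If $W'$ is a function of $W$, then $h(X\mid S,W')\geqslant h(X\mid S,W)$. Indeed, a family for $W'$ is also a family for $W$, and conditioning does not increase entropy.
    \item[(d)] For a fixed map $g$ on $V$, the quantity $h(X\mid S,g(X))$ is a continuous concave function of the joint law of $(X,S)$. Indeed, this is true of the conditional entropy for each of the finitely many families.
\end{itemize}
If $n$ is large, we shall find $X$ and $S$ with $h(X\mid S)>\log Q$, contradicting (a).

\begin{lemma}\label{lem:guess}
If $W$ takes at most $N$ values, then $\sum_{w}\PP(W=w)\,\kappa(X\mid W=w)\leqslant N\kappa(X)$.
\end{lemma}

\begin{proof}
The term corresponding to $w$ equals $\max_{v}\PP(X=v,W=w)$, which is at most $\kappa(X)$.
\end{proof}

\begin{lemma}\label{lem:decouple}
Suppose that $I(S;W\mid X)\leqslant\eps^{4}$. Let $W^{*}$ have the same conditional law given $X$ as $W$, and be conditionally independent of $S$ given $X$. Then
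\begin{equation*}
    \big|h(X\mid S,W)-h(X\mid S,W^{*})\big|\leqslant(d+2)\eps.
\end{equation*}
\end{lemma}

\begin{proof}
The divergence of the law of $(X,S,W)$ from that of $(X,S,W^{*})$ is $I(S;W\mid X)$. So the two triples can be coupled to differ with probability $\delta\leqslant\eps^{2}$. Let $E$ be the indicator of the event that they differ.

Fix a family of labelings. Let $U$ be the pair $(S,W)$ and $A$ the label of $X$ in the first triple, and define $U^{*}$ and $A^{*}$ in the same way from the second. Then
\begin{equation*}
    H(A\mid U)\leqslant H(E)+H(A\mid U,E)\leqslant H_{2}(\delta)+\delta\log Q+(1-\delta)H(A\mid U,E=0).
\end{equation*}
When $E=0$ we have $(A,U)=(A^{*},U^{*})$, so the last term is at most $H(A^{*}\mid U^{*},E)\leqslant H(A^{*}\mid U^{*})$. Also $H_{2}(\delta)+\delta\log Q\leqslant 2\eps+d\eps$. The same holds with the two triples exchanged. Taking minima over all families proves the lemma.
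\end{proof}

The last lemma says that two nearly independent labels which almost never agree have nearly disjoint supports. Choosing one of them at random therefore gains almost a full bit.

\begin{lemma}\label{lem:bit}
Let $A$ and $B$ take values in $[Q]$, and suppose that $\PP(A=B)\leqslant\eps^{2}$ and $I(A;B\mid C)\leqslant\eps^{4}$. Let $L$ be $A$ or $B$ according to a fair coin independent of $(A,B,C)$. Then
\begin{equation*}
    H(L\mid C)\geqslant\frac{H(A\mid C)+H(B\mid C)}{2}+1-\eps\sqrt{2Q}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\xi$ be the coin, and put $\alpha_{a}=\PP(A=a\mid C)$ and $\beta_{a}=\PP(B=a\mid C)$. By Pinsker's inequality, the law of $(A,B,C)$ is within $\eps^{2}$ of the law in which $A$ and $B$ are made conditionally independent given $C$. Hence $\EE\sum_{a}\alpha_{a}\beta_{a}\leqslant 2\eps^{2}$. Summing over the $a$ with $\alpha_{a}+\beta_{a}>0$ and using the Cauchy--Schwarz inequality, we get
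\begin{equation*}
    H(\xi\mid L,C)=\EE\sum_{a}\frac{\alpha_{a}+\beta_{a}}{2}H_{2}\Big(\frac{\alpha_{a}}{\alpha_{a}+\beta_{a}}\Big)\leqslant\EE\sum_{a}\sqrt{\alpha_{a}\beta_{a}}\leqslant\eps\sqrt{2Q}.
\end{equation*}
Now use $H(L\mid C)=H(L\mid C,\xi)+H(\xi\mid C)-H(\xi\mid L,C)$. The first term on the right is the average of $H(A\mid C)$ and $H(B\mid C)$, and the second is $1$.
\end{proof}

\section{The upper bound}\label{sec:upper}

We build the tuple $S$ one color at a time, and each new color raises $h(X\mid S)$ by almost $1$. The step requires a stronger property than the one it produces. Call the joint law of $(X,S)$ \emph{$b$-robust} if
\begin{equation*}
    h(X\mid S,W)\geqslant b
\end{equation*}
for every $W$ that takes at most $m$ values and is conditionally independent of $S$ given $X$. We first show that robustness is cheap, and then use it to add a color.

\subsection{Handling labelings one at a time}

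We cannot afford to condition on all labelings $V\to[m]$ at once. Conditioning on a sample of $u$ of them is enough, because a tuple of colors is too short to record which ones were sampled.

\begin{lemma}\label{lem:robust}
Let $0\leqslant j<d$, $a\in\mathbb{R}$ and $K\geqslant 0$. Suppose that every random vertex $X$ can be coupled with a random $S\in[r]^{j}$ so that $h(X\mid S)\geqslant a-K\kappa(X)$. Then every random vertex $X$ can be coupled with a random $S\in[r]^{j}$ so that $(X,S)$ is $b$-robust, where
\begin{equation*}
    b=a-(d+2)\eps-Km^{u}\kappa(X).
\end{equation*}
\end{lemma}

\begin{proof}
Fix the law of $X$, and let $\lambda$ be any distribution on the finite set of maps $g:V\to[m]$. Draw $g_{1},\ldots,g_{u}$ from $\lambda$, independently of each other and of $X$, and put
\begin{equation*}
    Z=\big(g_{1},\ldots,g_{u},\,g_{1}(X),\ldots,g_{u}(X)\big).
\end{equation*}
For each value $z$ of $Z$, apply the hypothesis to the conditional law of $X$ given $Z=z$. This defines $S$ jointly with $X$ and $Z$. Once the maps are fixed, $X$ has its original law and $Z$ takes at most $m^{u}$ values. So (b) and Lemma~\ref{lem:guess} give
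\begin{equation}\label{eq:sampled}
    h(X\mid S,Z)\geqslant a-Km^{u}\kappa(X).
\end{equation}

The maps $g_{i}$ are independent given $X$, and therefore
\begin{equation*}
    \sum_{i=1}^{u}I(S;g_{i}\mid X)\leqslant I(S;g_{1},\ldots,g_{u}\mid X)\leqslant d\log r\leqslant\eps^{4}u.
\end{equation*}
Choose $i$ with $I(S;g_{i}\mid X)\leqslant\eps^{4}$, and let $W=(g_{i},g_{i}(X))$. By (c), the bound~\eqref{eq:sampled} holds with $W$ in place of $Z$. In Lemma~\ref{lem:decouple} we may take $W^{*}=(g,g(X))$, where $g$ is drawn from $\lambda$ independently of $(X,S)$. That lemma and (b) now give
\begin{equation*}
    \sum_{g}\lambda_{g}\,h(X\mid S,g(X))\geqslant b.
\end{equation*}

The joint laws on $V\times[r]^{j}$ with the prescribed first marginal form a compact convex set. By (d) and the minimax theorem, one of them satisfies
\begin{equation}\label{eq:allmaps}
    h(X\mid S,g(X))\geqslant b\qquad\text{for every map }g:V\to[m].
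\end{equation}

It remains to check that this law is $b$-robust. Let $W$ take values in $[m]$ and be conditionally independent of $S$ given $X$. Define a random map $g$, independent of $(X,S)$, by drawing $g(v)$ from the conditional law of $W$ given $X=v$ for each $v$ in the support of $X$, and putting $g(v)=1$ elsewhere. Then $(X,S,g(X))$ has the law of $(X,S,W)$. By (c), revealing $g$ as well does not increase $h$. Thus (b) and~\eqref{eq:allmaps} give $h(X\mid S,W)\geqslant b$.
\end{proof}

\subsection{Adding one color}

\begin{lemma}\label{lem:step}
Let $0\leqslant j<d$ and let $S$ take values in $[r]^{j}$. Suppose that $(X,S)$ is $b$-robust and that $r^{dt}\kappa(X)\leqslant\eps^{2}$. Then $X$ can be coupled with a random $S'\in[r]^{j+1}$ so that
\begin{equation*}
    h(X\mid S')\geqslant b+1-\big(d+3+\sqrt{2Q}\big)\eps.
\end{equation*}
\end{lemma}

\begin{proof}
\emph{Choosing the pair.} Given $X$, draw $S_{1},\ldots,S_{t}$ independently from the conditional law of $S$ given $X$. Given $S_{\leqslant t}$, draw $Y$ from the conditional law of $X$ given $S_{\leqslant t}$, conditionally independently of $X$. The joint law of $(X,Y,S_{1},\ldots,S_{t})$ is invariant under exchanging $X$ with $Y$ and under permuting the $S_{i}$. By Lemma~\ref{lem:guess},
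\begin{equation}\label{eq:distinct}
    \PP(X=Y)\leqslant r^{dt}\kappa(X)\leqslant\eps^{2}.
\end{equation}
Let $\gamma$ be the color of the edge $XY$, with $\gamma=1$ if $X=Y$. We claim that $S'=(S_{1},\gamma)$ works.

Take a family $(\varphi_{s,c})$, indexed by $s\in[r]^{j}$ and $c\in[r]$, that attains the minimum in the definition of $h(X\mid S')$. Thus $\varphi_{s,c}$ is a proper labeling of $G_{(s,c)}$. For $1\leqslant i\leqslant\ell$, put
\begin{equation*}
    A_{i}=\varphi_{S_{i},\gamma}(X),\qquad B_{i}=\varphi_{S_{i},\gamma}(Y),
\end{equation*}
and let $R=(S_{\leqslant\ell},\gamma)$. The last $u$ tuples are deliberately left out of $R$.

\medskip
\emph{The labels of each endpoint have large entropy.} For $1\leqslant i\leqslant t$, let
\begin{equation*}
    \theta_{i}=I(S_{i};\gamma\mid X,S_{<i})=H(S\mid X)-H(S_{i}\mid X,\gamma,S_{<i}).
\end{equation*}
The chain rule gives $\sum_{i}\theta_{i}\leqslant H(\gamma)\leqslant\log r$. Moreover, $\theta_{i}$ is nondecreasing in $i$, since by symmetry
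\begin{equation*}
    H(S_{i+1}\mid X,\gamma,S_{\leqslant i})\leqslant H(S_{i+1}\mid X,\gamma,S_{<i})=H(S_{i}\mid X,\gamma,S_{<i}).
\end{equation*}
Hence $\theta_{\ell}\leqslant(\log r)/u\leqslant\eps^{4}$.

Fix $i\leqslant\ell$, and let $W$ consist of $\gamma$, the labels $A_{<i}$, and the tuples $S_{k}$ with $k\leqslant\ell$ and $k\neq i$. Then $W$ takes at most $m$ values. The tuples in $W$ are conditionally independent of $S_{i}$ given $X$. The labels $A_{<i}$ are determined by $X$ and the rest of $W$. So, again by symmetry,
\begin{equation*}
    I(S_{i};W\mid X)=\theta_{\ell}\leqslant\eps^{4}.
\end{equation*}
The labeling $\varphi_{S_{i},\gamma}$ is proper on $G_{S_{i}}$ and is determined by $(S_{i},W)$. Since $(X,S_{i})$ is $b$-robust, Lemma~\ref{lem:decouple} gives
\begin{equation*}
    H(A_{i}\mid R,A_{<i})=H(A_{i}\mid S_{i},W)\geqslant h(X\mid S_{i},W)\geqslant b-(d+2)\eps.
\end{equation*}
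Summing over $i$, and exchanging $X$ with $Y$, we obtain
\begin{equation}\label{eq:entropy}
    H(A_{\leqslant\ell}\mid R)=H(B_{\leqslant\ell}\mid R)\geqslant\ell\big(b-(d+2)\eps\big).
\end{equation}

\medskip
\emph{The two endpoints share little information.} Let $T=(S_{\ell+1},\ldots,S_{t})$. Then
\begin{align*}
    I(X;Y\mid R)&\leqslant I(X;T,Y,\gamma\mid S_{\leqslant\ell})\\
    &=I(X;T\mid S_{\leqslant\ell})+I(X;Y\mid S_{\leqslant t})+I(X;\gamma\mid Y,S_{\leqslant t})\\
    &\leqslant uj\log r+0+\log r\leqslant ud\log r\leqslant\eps^{4}\ell.
\end{align*}
Given $R$, the labels $A_{\leqslant\ell}$ are a function of $X$, and the labels $B_{\leqslant\ell}$ are a function of $Y$. Therefore
\begin{equation}\label{eq:information}
    I(A_{\leqslant\ell};B_{\leqslant\ell}\mid R)\leqslant\eps^{4}\ell.
\end{equation}

\medskip
\emph{Passing to one index.} Put $C_{i}=(R,A_{<i},B_{<i})$. By the chain rule and~\eqref{eq:information},
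\begin{equation}\label{eq:one}
    \sum_{i=1}^{\ell}I(A_{i};B_{i}\mid C_{i})\leqslant\sum_{i=1}^{\ell}I(A_{i};B_{\leqslant\ell}\mid R,A_{<i})=I(A_{\leqslant\ell};B_{\leqslant\ell}\mid R)\leqslant\eps^{4}\ell.
\end{equation}
By the chain rule, \eqref{eq:entropy} and~\eqref{eq:information},
\begin{equation}\label{eq:two}
    \sum_{i=1}^{\ell}\big(H(A_{i}\mid C_{i})+H(B_{i}\mid C_{i})\big)\geqslant H(A_{\leqslant\ell},B_{\leqslant\ell}\mid R)\geqslant 2\ell\big(b-(d+3)\eps\big).
\end{equation}

Let $\iota$ be uniform in $[\ell]$ and independent of everything else. Put $A=A_{\iota}$, $B=B_{\iota}$ and $C=(\iota,C_{\iota})$. If $X\neq Y$, then $XY$ has color $\gamma$, so $A\neq B$. Thus~\eqref{eq:distinct} and~\eqref{eq:one} verify the hypotheses of Lemma~\ref{lem:bit}. Let $Z$ be $X$ or $Y$ according to an independent fair coin, and let $L=\varphi_{S_{\iota},\gamma}(Z)$. Lemma~\ref{lem:bit} and~\eqref{eq:two} give
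\begin{equation*}
    H(L\mid C)\geqslant b-(d+3)\eps+1-\eps\sqrt{2Q}.
\end{equation*}
Finally, $(Z,S_{\iota},\gamma)$ has the same law as $(X,S_{1},\gamma)$, and $(S_{\iota},\gamma)$ is a function of $C$. Hence
\begin{equation*}
    h(X\mid S')=H(L\mid S_{\iota},\gamma)\geqslant H(L\mid C),
\end{equation*}
which proves the lemma.
\end{proof}

\begin{remark}
The $u$ hidden tuples cannot simply be added to $R$. The color $\gamma$ could be a hash of all of $S_{1},\ldots,S_{t}$, in which case $\gamma$ and $t-1$ of the tuples might determine the remaining one. Hiding $u$ tuples prevents this. It creates at most $ud\log r$ bits of dependence between $X$ and $Y$, which is negligible when spread over $\ell=u^{2}$ labels.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $M=2^{2u^{4}}$ and $\eta=4^{-d}$. By~\eqref{eq:parameters} we have $r^{d}\leqslant 2^{u}$, $Q\leqslant r^{d}$, $t\leqslant 2u^{2}$ and $d\eps^{-2}\leqslant u$. It follows that
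\begin{equation}\label{eq:M}
    m^{u}\leqslant M\qquad\text{and}\qquad d\eps^{-2}r^{dt}\leqslant u2^{2u^{3}}\leqslant M.
\end{equation}
Since $d\geqslant 2$, we also have $2d+5+\sqrt{2Q}\leqslant 4^{d}$, and hence
\begin{equation}\label{eq:loss}
    \big(2d+5+\sqrt{2Q}\big)\eps\leqslant\eta.
\end{equation}

We show by induction on $j\in\{0,\ldots,d\}$ that every random vertex $X$ can be coupled with a random $S\in[r]^{j}$ so that
\begin{equation}\label{eq:induction}
    h(X\mid S)\geqslant j(1-\eta)-M^{j}\kappa(X).
\end{equation}
This is trivial for $j=0$. Assume it for some $j<d$, and let $X$ be given. If $r^{dt}\kappa(X)>\eps^{2}$, then $M\kappa(X)>d$ by~\eqref{eq:M}. The bound required for $j+1$ is then negative, and any $S$ will do. Otherwise, Lemma~\ref{lem:robust} and~\eqref{eq:M} give a $b$-robust coupling with
\begin{equation*}
    b=j(1-\eta)-(d+2)\eps-M^{j+1}\kappa(X).
\end{equation*}
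Lemma~\ref{lem:step} and~\eqref{eq:loss} now give~\eqref{eq:induction} for $j+1$.

Suppose that $\log n\geqslant 2^{70d}(\log r)^{4}$. Since $u\leqslant 2^{16d+1}d\log r$ and $48d^{5}\leqslant 2^{6d}$, we have
\begin{equation*}
    \log\big(2^{d+1}M^{d}\big)\leqslant 3du^{4}\leqslant 48d^{5}2^{64d}(\log r)^{4}\leqslant\log n.
\end{equation*}
Apply~\eqref{eq:induction} with $j=d$ and $X$ uniform on $V$. As $d\eta\leqslant 2^{-d-1}$ and $M^{d}/n\leqslant 2^{-d-1}$, we obtain
\begin{equation*}
    h(X\mid S)\geqslant d-2^{-d}>d+\log(1-2^{-d})=\log Q.
\end{equation*}
This contradicts (a). So~\eqref{eq:assumption} fails, and some union of at most $d$ color classes has chromatic number at least $2^{d}$. \qed

\begin{remark}
The dependence on $d$ is explicit, so $d$ may grow with $r$. For instance, $F_{\chi}(r,2^{d},d+1)=2^{o(r)}$ holds uniformly for $2\leqslant d\leqslant(\log r)/71$.
\end{remark}

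\section{Lower bounds and the threshold}\label{sec:lower}

\subsection{The quasipolynomial range}

The next proposition is essentially the lower bound in Theorem~\ref{thm:known}, and we claim no novelty for it. We use Mubayi's coloring~\cite{Mubayi} with signs recorded as in Cameron and Heath~\cite{CH}, which makes the verification short.

\begin{proposition}\label{prop:construction}
For every $k\geqslant 1$, the complete graph on $2^{k^{2}}$ vertices has an edge-coloring with at most $24^{k}$ colors in which every class is bipartite and every union of two classes is $3$-colorable.
\end{proposition}

\begin{proof}
The vertex set is $[2^{k}]^{k}$. Given distinct vertices $v$ and $w$, let $i$ be the first coordinate in which they differ, and name them so that $v_{i}<w_{i}$. Give $vw$ the color $(i,v_{i},w_{i},\sigma)$, where $\sigma\in\{-,0,+\}^{k}$ lists the signs of the coordinates of $w-v$. There are at most $k4^{k}3^{k}\leqslant 24^{k}$ colors, and the $i$th coordinate shows that this class is bipartite.

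Consider two colors $\gamma=(i,a,b,\sigma)$ and $\gamma'=(j,a',b',\sigma')$ with $i\leqslant j$. If $i=j$, then $v\mapsto v_{i}$ is a homomorphism from their union to a graph with at most two edges, so the union is bipartite. Now let $i<j$, so that the ends of each $\gamma'$-edge agree in coordinate $i$.
\begin{itemize}
    \item If $\sigma_{j}=0$, then the ends of each $\gamma$-edge agree in coordinate $j$. The parity of $\mathbf{1}[v_{i}=a]+\mathbf{1}[v_{j}=a']$ is a proper labeling.
    \item If $\sigma_{j}=+$, give $v$ the label $3$ when $v_{i}=a$ and $v_{j}=b'$, or when $v_{i}\neq a$ and $v_{j}=a'$. Give any other vertex the label $1$ if $v_{i}=a$, and the label $2$ if not. Each $\gamma'$-edge has exactly one end labeled $3$. A $\gamma$-edge $vw$ with $v_{i}=a$ could have equal labels only if $v_{j}=b'>a'=w_{j}$, which contradicts $\sigma_{j}=+$.
    \item If $\sigma_{j}=-$, use the previous labeling with $a'$ and $b'$ exchanged.\qedhere
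\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The upper bound is Theorem~\ref{thm:main}. For the lower bound, apply Proposition~\ref{prop:construction} with $k=\lfloor\log r/\log 24\rfloor$. Taking a product of labelings shows that any union of $d$ classes has chromatic number at most $3\cdot 2^{d-2}<2^{d}$. Hence $F_{\chi}(r,2^{d},d+1)>2^{k^{2}}$.
\end{proof}

\subsection{The exponential range}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Put $d=\lceil\log p\rceil$, so that $d\geqslant 2$ and $2^{d-1}<p\leqslant 2^{d}$. If $q>d$, then $F_{\chi}(r,p,q)\leqslant F_{\chi}(r,2^{d},d+1)$, and Theorem~\ref{thm:main} applies.

If $q\leqslant d$, color the pairs of $\{0,1\}^{r}$ by their first differing coordinate. Any $q-1$ classes have a union of chromatic number at most $2^{q-1}<p$, so $F_{\chi}(r,p,q)>2^{r}$. Conversely, every class of a chromatic-$(p,q)$-coloring has a proper labeling with $p-1$ labels. The product of these $r$ labelings is injective, so $F_{\chi}(r,p,q)\leqslant(p-1)^{r}+1$.
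\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusions}

Theorem~\ref{thm:order} answers Question~\ref{question:main}, but it does not determine the power of $\log r$ in the exponent, which lies between $2$ and $4$. Our fourth power comes from conditioning on $u$ labelings, each of which records $u^{2}$ tuples of colors, where $u$ has order $\log r$. It would be interesting to decide whether $F_{\chi}(r,4,3)=2^{\Theta((\log r)^{2})}$. The factor $2^{70d}$ has not been optimized, and we do not know whether it can be replaced by a polynomial in $d$.

Our argument gives no bound on the order of the subgraph of large chromatic number, and in particular it does not produce a clique. It therefore gives no upper bound for the original function $F(r,4,3)$. A natural intermediate problem is to find, under the hypothesis of Theorem~\ref{thm:main}, a subgraph that uses at most $d$ colors, has chromatic number $2^{d}$, and has a number of vertices depending only on $d$.

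\end{document}
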